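\documentclass[letterpaper,twocolumn]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\WS}{W\!S}

\title{Schur's Bound with Distinct Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heule showed that every five-coloring of the numbers $1$ to $161$ has a
monochromatic solution of $a+b=c$. That solution may have $a=b$. How far
must one go to force a solution with $a\neq b$? We prove that, for any
number $k$ of colors, twice Schur's bound of 1917 is enough: the weak
Schur numbers satisfy $\WS(k)\le 2(\lfloor k!\,e\rfloor-1)$. This removes
a factor of order $k$ from the best bound known to us, is exact for
$k\le2$, and lowers the upper bound for five colors from $1630$ to $650$.
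We also obtain a small improvement of the upper bound on the classical
Schur number $S(k)$ for every odd $k\ge7$. The values of $S(6)$ and
$\WS(5)$ remain open.
\end{abstract}

\section{Introduction}

Schur proved that finitely many colors never suffice to color the
positive integers without a monochromatic solution of
$a+b=c$~\cite{Schur}. The \emph{Schur number} $S(k)$ is the largest $n$
for which $1,\dots,n$ can be colored in this way with $k$ colors. The
\emph{weak Schur number} $\WS(k)$ is defined likewise, except that only
solutions with $a<b$ are forbidden. An upper bound on $\WS(k)$ therefore
gives Schur's theorem with a stronger conclusion.

The two numbers already differ for two colors. We have $S(2)=4$. On the
other hand, color $1,2,4,8$ red and $3,5,6,7$ blue. The only
monochromatic solutions are then $1+1=2$, $2+2=4$, $4+4=8$, and $3+3=6$,
so $\WS(2)\ge8$.

Heule~\cite{Heule} determined $S(5)=160$ by a certified SAT computation
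and proposed $\WS(5)$ as the next target. Theory has had less to say
about the weak numbers than about the classical ones. Schur's argument
gives $S(k)\le\lfloor k!\,e\rfloor-1$, whereas the upper bounds for
$\WS(k)$ have order $k\cdot k!$~\cite{Irving,Bornsztein}. The extra
factor arises because each step of the argument may create a new
exception, and these exceptions are charged to all later steps. We show
that they cannot accumulate. Two of them would produce a forbidden
solution, so each step pays for at most one.

The main contributions of this paper are as follows:
\begin{itemize}
\item We prove $\WS(k)\le 2(\lfloor k!\,e\rfloor-1)$ for every $k\ge1$
(Theorem~\ref{thm:weak}).
\item In particular, every five-coloring of the numbers $1$ to $651$ has
a monochromatic solution of $a+b=c$ with $a\ne b$.
\item We prove the same bound when the interval is replaced by the
differences of an arbitrary finite set (Proposition~\ref{prop:sets}).
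\item We lower the upper bound on $S(k)$ by $k-1$ for every odd $k\ge7$
(Theorem~\ref{thm:classical}). For example, $S(7)\le12\,433$.
\end{itemize}

These results fall short of the natural successors of $S(5)=160$. We
determine no new exact value, we do not improve the bounds on $S(6)$, and
we do not change the order of the upper bound on $S(k)$.

\section{Schur Numbers and Variants}

The known Schur numbers are $1$, $4$, $13$, $44$, and $160$;
see~\cite{Heule} for their history. Chen, Zhu, and Long~\cite{CZL}
recently proved $S(6)\ge537$. Recursive constructions for more colors are
given in~\cite{Ageron,Bengone}.

Upper bounds on $S(k)$ come from the Ramsey number $R_k(3)$. This is the
least $n$ such that every $k$-coloring of the edges of $K_n$ has a
monochromatic triangle. The standard inequalities are
$S(k)\le R_k(3)-2$ and~\cite{GG}
\begin{equation}\label{eq:gg}
R_k(3)-1\le k\,(R_{k-1}(3)-1)+1 .
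\end{equation}
Improvements for four colors propagate through
\eqref{eq:gg}; see~\cite{Wan,Eliahou}. The latest is Tatarevic's bound
$R_4(3)\le60$~\cite{Tatarevic}. For $k\ge4$ it yields $S(k)\le U_k-1$,
where
\[
U_k=\lfloor k!\,e\rfloor-k!/4 .
\]

The known weak Schur numbers are $2$, $8$, $23$, and $66$~\cite{BHR}.
Eliahou et al.~\cite{EMRS} showed $\WS(5)\ge196$;
see~\cite{Ageron,Vicenzi} for later work on lower bounds. The Ramsey
numbers $R_k(3)$ do not bound $\WS(k)$: for instance $\WS(3)=23$, while
$R_3(3)=17$. Irving~\cite{Irving} obtained an upper bound of order
$k\cdot k!$. The best general bound that we know of is Bornsztein's
$\WS(k)\le\lfloor k\cdot k!\,e\rfloor$~\cite{Bornsztein}.
Table~\ref{tab:bounds} compares it with our main result.

\begin{theorem}\label{thm:weak}
For every $k\ge1$,
\[
\WS(k)\le 2\bigl(\lfloor k!\,e\rfloor-1\bigr).
\]
\end{theorem}

\begin{table}[h]
\centering
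\begin{tabular}{c|rrr}
$k$ & $\WS(k)$ & Bornsztein & Theorem~\ref{thm:weak}\\ \hline
1 & 2  & 2       & 2\\
2 & 8  & 10      & 8\\
3 & 23 & 48      & 30\\
4 & 66 & 260     & 128\\
5 & ?  & 1\,630  & 650\\
6 & ?  & 11\,742 & 3\,912\\
7 & ?  & 95\,900 & 27\,398
\end{tabular}
\caption{Weak Schur numbers and their upper bounds.}
\label{tab:bounds}
\end{table}

\section{Technical Background}

\paragraph{Difference colorings.}
Let $V$ be a finite set of integers, and let $\chi$ assign one of $k$
colors to each positive difference of two elements of $V$. The
\emph{color of a pair} $x<y$ in $V$ is $\chi(y-x)$. A
\emph{monochromatic triangle} is a triple $x<y<z$ in $V$ whose three
pairs have the same color. We call $\chi$ \emph{admissible} if every
monochromatic triangle $x<y<z$ satisfies $y-x=z-y$.

\paragraph{Schur's sequence.}
For $m\ge0$ put $E_m=\sum_{i=0}^{m}m!/i!$. Then $E_0=1$, and for $m\ge1$
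\begin{equation}\label{eq:E}
E_m=mE_{m-1}+1=\lfloor m!\,e\rfloor .
\end{equation}
The last equality holds because $E_m$ is an integer and
$0<\sum_{i>m}m!/i!<1$.

\section{Encoding}

Suppose that $\chi$ colors the numbers $1$ to $n$ with no monochromatic
solution of $a+b=c$ with $a<b$. Take $V=\{0,1,\dots,n\}$. A monochromatic
triangle $x<y<z$ gives the monochromatic solution
\[
(y-x)+(z-y)=z-x ,
\]
so its two summands are equal. Hence $\chi$ is admissible on $V$. Since
$|V|=n+1$, Theorem~\ref{thm:weak} follows from the next statement
together with~\eqref{eq:E}.

\begin{proposition}\label{prop:sets}
Let $k\ge1$. If a finite set $V$ of integers has an admissible coloring
with $k$ colors, then $|V|\le 2E_k-1$.
\end{proposition}

Throughout the next section we fix a nonempty set $V$ and an admissible
coloring $\chi$ of its differences with $k$ colors.

\section{Partitioning}

We split $V$ repeatedly according to the color seen from the smallest
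element. This construction is Schur's~\cite{Schur}. Running it with
exceptional elements is also the approach of the earlier bounds on
$\WS(k)$~\cite{Irving,Bornsztein}. The new ingredient is
Lemma~\ref{lem:one}.

A \emph{branch} of depth $j$, where $0\le j\le k$, is a sequence
$c_1,\dots,c_j$ of distinct colors. We call these colors \emph{used}. The
branch determines sets
\[
V=X_0\supseteq X_1\supseteq\dots\supseteq X_j
\]
as follows. If $X_{i-1}$ is empty, then so is $X_i$. Otherwise we define
the \emph{pivot} $v_i=\min X_{i-1}$ and put
\[
X_i=\{x\in X_{i-1}: x>v_i,\ \chi(x-v_i)=c_i\}.
\]
If $X_j$ is nonempty, then all $j$ pivots exist and
\[
v_1<\dots<v_j<\min X_j .
\]
Moreover, $v_l\in X_{l-1}\subseteq X_i$ whenever $i<l$. Therefore
\begin{equation}\label{eq:pivots}
\chi(v_l-v_i)=c_i\qquad(1\le i<l\le j).
\end{equation}

In the classical problem no pair in $X_j$ has a used color. Here such
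pairs can occur, and we call them \emph{exceptional}.

\begin{example}
Take the red and blue coloring from the introduction, with
$V=\{0,\dots,8\}$. The first pivot is $0$.

The red branch has $X_1=\{1,2,4,8\}$. Its smallest element $1$ forms an
exceptional pair with $2$ and blue pairs with $4$ and $8$. Extending the
branch by blue gives $X_2=\{4,8\}$, which is an exceptional pair.

The blue branch has $X_1=\{3,5,6,7\}$. Its smallest element $3$ forms an
exceptional pair with $6$ and red pairs with $5$ and $7$. Extending the
branch by red gives $X_2=\{5,7\}$, again an exceptional pair.
\end{example}

\subsection{Exceptions Do Not Accumulate}

An exceptional pair is determined by its color and its smaller element.

\begin{lemma}\label{lem:reflect}
Let $x<y$ be elements of $X_j$ with $\chi(y-x)=c_i$ for some $i\le j$.
Then $y=2x-v_i$.
\end{lemma}

\begin{proof}
Both $x$ and $y$ lie in $X_i$. Thus $v_i<x<y$, and both $x-v_i$ and
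$y-v_i$ have color $c_i$. The triangle $v_i<x<y$ is monochromatic, so
admissibility gives $x-v_i=y-x$.
\end{proof}

Lemma~\ref{lem:reflect} leaves each $x$ with up to $j$ larger exceptional
partners, one for each pivot. Allowing for all of them leads to a bound
of order $k\cdot k!$. However, the candidates $2x-v_1,\dots,2x-v_j$ are a
mirror image of the pivots, so we know the colors of their differences.

\begin{lemma}\label{lem:one}
For every $x\in X_j$ there is at most one $y\in X_j$ such that $y>x$ and
$\chi(y-x)$ is a used color.
\end{lemma}

\begin{proof}
Suppose there are two such elements $y\ne y'$. By
Lemma~\ref{lem:reflect} they have the form
\[
y=2x-v_i,\qquad y'=2x-v_l
\]
with $i\ne l$. We may assume $i<l$. Then
\[
y-y'=v_l-v_i>0,
\]
and this difference has color $c_i$ by~\eqref{eq:pivots}. Now apply
Lemma~\ref{lem:reflect} to the pair $y'<y$, which lies in $X_j$. It gives
$y=2y'-v_i$. Comparing with $y=2x-v_i$, we obtain $y'=x$. This
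contradicts $y'>x$.
\end{proof}

\subsection{Counting the Elements}

\begin{lemma}\label{lem:count}
Every branch of depth $j$ satisfies $|X_j|\le2E_{k-j}$.
\end{lemma}

\begin{proof}
We use induction on $m=k-j$, the number of unused colors. We may assume
that $X_j$ is nonempty. Let $v=\min X_j$. By Lemma~\ref{lem:one}, at most
one other element $x\in X_j$ has a used color $\chi(x-v)$.

If $m=0$, then every color is used, so $|X_j|\le2=2E_0$.

Let $m\ge1$. For each unused color $c$, the elements $x>v$ of $X_j$ with
$\chi(x-v)=c$ form the set $X_{j+1}$ of the branch $c_1,\dots,c_j,c$. By
induction there are at most $2E_{m-1}$ of them. Adding $v$ and its
possible exceptional partner, we get
\[
|X_j|\le 2+m\cdot2E_{m-1}=2E_m . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Every element of $V$ other than $\min V$ lies in the set $X_1$ of one of
the $k$ branches of depth one. By Lemma~\ref{lem:count}
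and~\eqref{eq:E},
\[
|V|\le1+k\cdot2E_{k-1}=2E_k-1 . \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:weak}. The coloring in the
example attains equality in Proposition~\ref{prop:sets}, and it attains
equality in Lemma~\ref{lem:count} on every branch of positive depth.

\section{The Classical Numbers}

For $S(k)$ we gain only a lower-order term. The argument is a parity
observation of the kind used by Wan~\cite{Wan}, applied to Tatarevic's
new bound.

\begin{theorem}\label{thm:classical}
For every odd $k\ge7$ we have $S(k)\le U_k-k$. In particular,
$S(7)\le12\,433$ and $S(9)\le895\,681$.
\end{theorem}

\begin{proof}
We have $U_4=59$, and~\eqref{eq:E} gives $U_m=mU_{m-1}+1$ for $m\ge5$.
The bound $R_4(3)\le60$ and~\eqref{eq:gg} therefore imply
$R_m(3)-1\le U_m$ for all $m\ge4$. Since $k-1$ is even and at least $6$,
the recurrence also shows that $U_{k-1}$ is odd.

Put $n=k(U_{k-1}-1)+2$, which is even. Suppose that $\chi$ is a
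$k$-coloring of the numbers $1$ to $n$ with no monochromatic solution of
$a+b=c$, where $a=b$ is now forbidden too. For each color $i$ let
\[
Y_i=\{x\in\mathbb Z: 1\le|x|\le n/2,\ \chi(|x|)=i\}.
\]
Color each pair $x<y$ in $Y_i$ by $\chi(y-x)$. This is defined because
$y-x\le n$.

No pair receives color $i$. Indeed, one of the positive numbers $|x|$,
$|y|$, and $y-x$ is the sum of the other two, and the first two already
have color $i$. No triangle is monochromatic either, since it would give
a monochromatic solution. Hence
\[
|Y_i|\le R_{k-1}(3)-1\le U_{k-1}.
\]

The set $Y_i$ is closed under negation and omits $0$, so its size is
even. As $U_{k-1}$ is odd, $|Y_i|\le U_{k-1}-1$. The sets $Y_i$ together
contain exactly $n$ numbers. Thus $n\le k(U_{k-1}-1)=n-2$, a
contradiction. We conclude that $S(k)\le n-1=U_k-k$.

The two numerical bounds follow from $U_7=12\,440$ and $U_9=895\,690$.
\end{proof}

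\section{Correctness}

The proof of Theorem~\ref{thm:weak} uses no computation and no outside
result. It uses that the color of a pair depends only on its difference
in exactly one place, namely when Lemma~\ref{lem:one} transfers the color
of $v_l-v_i$ to $y-y'$.

Theorem~\ref{thm:classical} depends on two cited results. One is
inequality~\eqref{eq:gg}. The other is the computer-assisted theorem that
every four-coloring of the edges of $K_{60}$ contains a monochromatic
triangle~\cite{Tatarevic}.

\section{Conclusions and Future Work}

Requiring distinct summands costs at most a factor of two in Schur's
original bound. The upper bounds on $S(k)$ and $\WS(k)$ now have the same
order $k!$, and the weak five-color problem is confined to numbers up to
$651$.

The four known weak Schur numbers all satisfy $\WS(k)\le2S(k)$, with
equality for $k\le2$. We could not prove this inequality in general.
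Combined with Heule's theorem, it would give $\WS(5)\le320$. We were also
unable to prove $S(k)=o(k!)$, which remains the main problem on the side
of upper bounds.

\end{document}
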